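\documentclass[11pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\newcommand{\s}{\sigma}\newcommand{\la}{\lambda}\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal K}\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathord{\cup}}\newcommand{\N}{\mathord{\cap}}
\newcommand{\up}[1]{^{\uparrow #1}}
\newcommand{\stm}[1]{\vskip .2cm\noindent{\bf #1}}
\newcommand{\prf}{\vskip .2cm\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\vskip .2cm}

\begin{document}
\begin{center}
{\Large\bf Shuffles, Tangles and Jordan Blocks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\centerline{\footnotesize\bf Abstract}
{\footnotesize
\begin{center}\begin{minipage}[c]{14cm}
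The additive 1-shuffle of the BMW algebra on $n$ strands is shown to have the eigenvalues
$[a]+q\nu[b]$, where $[j]=1+q^2+\dots+q^{2j-2}$, $a\ge b\ge0$, $a+b\le n$ and $a+b\ne n-1$.
The multiplicities are found for all values of the parameters. The Wallach--Lusztig identity and
the Isaev--Ogievetsky formula for the symmetrizer are thus extended from the Hecke to the BMW
algebras, and the parameters for which the shuffle is semi-simple are listed. The Jordan form of
the right multiplication by the shuffle is obtained for the Hecke algebras (any field, any $q$)
and for the BMW algebras (whenever the baxterized formula for the symmetrizer is defined). For
both algebras, a power of the multiplicative $(k,m)$-shuffle is proved to give the symmetrizer
exactly when $k$ and $m$ are coprime.
\end{minipage}\end{center}}

\tableofcontents

\section{Additive shuffles}

In this section we fix the notation and derive two facts about the braid shuffles. They serve to
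extend the results of Isaev and Ogievetsky \cite{IO} on 1-shuffles. The main statements are
Theorems 2 and 3 of Section \ref{spec}. Theorem 1 concerns the Hecke algebras and Theorem 4 the
multiplicative shuffles.

\paragraph{1.} Let $\s_1,\dots,\s_{n-1}$ be the Artin generators of the braid group $B_n$. The
shift $\s_i\mapsto\s_{i+m}$ is written $x\mapsto x\up m$; $\mathfrak a$ is the automorphism
$\s_i\mapsto\s_{n-i}$ and $\mathfrak b$ is the anti-automorphism fixing each $\s_i$. For an
invertible scalar $q$ put
$$Q=q^2,\qquad \tau_i=q\s_i,\qquad [j]=1+Q+\dots+Q^{j-1},\qquad [j]!=[1]\cdots[j].$$
Over a field, $e$ denotes the least $j>0$ with $[j]=0$, and $e=\infty$ if there is none.

The additive shuffles are given by $\Sha_{k,0}=\Sha_{0,m}=1$ and
\be\label{pascal}\Sha_{k,m}=\Sha_{k-1,m}+\Sha_{k,m-1}\,\tau_{k+m-1}\cdots\tau_m\ .\ee
One has $\mathfrak a(\Sha_{k,m})=\Sha_{m,k}$. The 1-shuffle is
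$$T_n=\Sha_{1,n-1}=1+\tau_{n-1}+\tau_{n-2}\tau_{n-1}+\dots+\tau_1\cdots\tau_{n-1}\ ,\qquad T_0=0\ .$$
Let $\Sigma_k=T_kT_{k-1}\cdots T_1$ and $\Sigma_0=1$. We take from \cite[Section 1]{IO} the identities
\be\label{assoc}\Sha_{j+k,m}\Sha_{k,j}\up m=\Sha_{k,m+j}\Sha_{j,m}\ ,\qquad
T_{m+k}T_{m+k-1}\cdots T_{m+1}=\Sha_{k,m}\Sigma_k\up m\ .\ee

\paragraph{2.} Let $n=m+k$. Multiply (\ref{pascal}) by $T_n$ from the left and apply the first
identity (\ref{assoc}) to each of the two terms. This gives
\be\label{key}T_n\Sha_{k,m}=\Sha_{k,m}T_k\up m+
\Sha_{k+1,m-1}\bigl(T_{k+1}\tau_k\cdots\tau_1\bigr)\up{m-1}\ .\ee
The formula is evident for $k=0$. For $m=0$ the last term is to be omitted.

\paragraph{3.} Let $v$ be a vector in a right $B_n$-module with $vT_m=0$. Since
$T_{m+j}=T_j\up m+T_m\tau_m\cdots\tau_{m+j-1}$, we have
\be\label{ker1}vT_{m+j}=vT_j\up m\ ,\qquad 0\le j\le k\ .\ee
The vector (\ref{ker1}) is again killed by $T_m$, because $T_m$ commutes with $B_k\up m$. So
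(\ref{ker1}) can be iterated, and the second identity (\ref{assoc}) yields
\be\label{ker2}v\,\Sha_{k,m}\Sigma_k\up m=v\,\Sigma_k\up m\ ,\qquad
v\,\Sha_{j,n-j}\Sigma_j\up{n-j}=0\quad (k<j\le n)\ .\ee

\section{Shuffle products of tangles}

In this section we build eigenvectors of the 1-shuffle out of symmetrizers and cups. The model
is the decomposition of polynomials on the quantum Euclidean space into harmonic ones. The
relations (\ref{TL}) below are tangle versions of the commutation relations between the Euler
operator, the Laplacian and the squared length, see \cite{OZ}.

\paragraph{1.} The universal ground ring is the domain
$$\Lambda={\mathbb Z}[q^{\pm1},\nu^{\pm1},\delta]\big/\bigl((q-q^{-1})(\delta-1)+\nu-\nu^{-1}\bigr)
\ \subset\ {\mathbb Q}(q,\nu)\ .$$
``Generic'' will mean ``over ${\mathbb Q}(q,\nu)$''. We put $z=q\nu$.

Let $\K(r,p)$ be the Kauffman skein module of tangles with $r$ inputs and $p$ outputs. Tangles
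are composed from right to left, $\otimes$ is the juxtaposition and $1_r$ is the identity,
$1=1_1$. We write $x\up m=1_m\otimes x$, and $x\otimes1_r$ is often denoted by $x$. The cup
$\U\in\K(0,2)$ and the cap $\N\in\K(2,0)$, placed at the positions $i,i+1$, are $\U_i$ and $\N_i$;
$\kappa_i=\U_i\N_i$. The following relations hold:
$$\s_i-\s_i^{-1}=(q-q^{-1})(1-\kappa_i),\qquad \s_i\U_i=\nu\U_i,\qquad \N_i\s_i=\nu\N_i,$$
$$\N_i\U_i=\delta,\qquad \N_{i\pm1}\U_i=1,\qquad \N_i\s_{i\pm1}\U_i=\nu^{-1},$$
\be\label{nat}\s_k\cdots\s_1\,(1\otimes x)=(x\otimes1)\,\s_l\cdots\s_1\ ,\qquad x\in\K(l,k)\ .\ee
The BMW algebra is $A_n=\K(n,n)$. Its quotient by the $\kappa_i$ is the Hecke algebra $H_n$.
The map $\mathfrak b$ extends to tangles and exchanges inputs with outputs. {\em Bending} the
first input, $x\mapsto(1\otimes x)\U_1$, is a bijection $\K(r+1,p)\to\K(r,p+1)$.

We use the basis theorem \cite{MW} (see also \cite{GG}) in the following form. Call a tangle
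reduced if it has no loops or self-crossings and any two of its lines cross at most once. For
each partial matching $\pi$ of $p$ points with $l$ single points, choose any reduced tangle
$t_\pi\in\K(l,p)$ which joins the matched outputs and whose $l$ through lines do not cross each
other. Let $\s_w$ be the positive lift of $w\in{\mathbb S}_l$. Then the tangles
\be\label{basis}t_\pi\,\s_w\,\mathfrak b(t_{\pi'})\ ,\ee
with $\pi$ on $p$ points, $\pi'$ on $r$ points and $l$ arbitrary, form a basis of $\K(r,p)$ over
$\Lambda$. Those with $l\le l_0$ span all tangles which factor through at most $l_0$ points. In
particular, a generic identity stays true at any parameters where its coefficients are defined.

\paragraph{2.} For $x$ with $m$ outputs and $y$ with $k$ outputs let
$x\odot y=\Sha_{k,m}(x\otimes y)$. This product is associative by (\ref{assoc}), and
$1_{m-1}\odot1=T_m$, $1^{\odot k}=\Sigma_k$. By (\ref{key}) and (\ref{nat}), for $y\in\K(l,k)$,
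\be\label{key2}T_{m+k}(1_m\odot y)=1_m\odot T_ky+
q^k\,1_{m-1}\odot\bigl((y\odot1)\,\s_l\cdots\s_1\bigr)\ .\ee

We have $\U\odot1=\U_1+q\s_2\U_1+Q\U_2$ and $1\odot\U=\U_2+q\s_2^{-1}\U_1+Q\U_1$. Since
$q(\s_2-\s_2^{-1})\U_1=(Q-1)(\U_1-\U_2)$, it follows that
\be\label{central}\U\odot1=1\odot\U\ .\ee
Put $L_m=1_m\odot\U$ and
$$D_k=L_{k-2}\N_{k-1}=\Sha_{2,k-2}\,\kappa_{k-1}\in A_k\ ,\qquad D_0=D_1=0\ .$$
With $L_{-1}=0$, the rule (\ref{pascal}) gives
\be\label{Lrec}L_m=T_{m+1}\U_{m+1}+Q\,L_{m-1}\otimes1\ ,\ee
whence $D_{k+1}=\sum_{i=1}^kQ^{k-i}T_i\,\kappa_i\cdots\kappa_k$. We claim that
\be\label{TL}T_{m+2}L_m=L_m(1+z+QT_m)\ ,\qquad
\N_{m+1}L_m=\delta+Q(1+z^{-1})T_m+Q^2D_m\ .\ee
The first relation is (\ref{key2}) for $y=\U$, combined with (\ref{central}). For the second one,
apply (\ref{Lrec}) twice:
$$L_m=(1+T_m\tau_m)\U_{m+1}+QT_m\U_m+Q^2L_{m-2}\otimes1_2\ .$$
The cap $\N_{m+1}$ turns the three summands into $\delta+q\nu^{-1}T_m$, $QT_m$ and $Q^2D_m$.

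Finally, (\ref{Lrec}), (\ref{central}) and $[b]=1+Q[b-1]$ give, by induction on $b\geq1$,
\be\label{cupb}\U^{\odot b}=[b]\,\bigl((\U^{\odot(b-1)}\odot1)\otimes1\bigr)\U\ .\ee

\paragraph{3.} Fix $n\ge2$. Let
$$\langle j\rangle=\frac{Q^j-z}{Q-1}=\frac{z\delta}{1+z}+Q[j-1]\ ,\qquad
\beta_j=\frac z{\langle j\rangle}\qquad(j\ge1)\ .$$
Let $R$ be the localization of $\Lambda$ in which $1+z$ and
$\langle1\rangle,\dots,\langle n-1\rangle$ are inverted; $\delta$ is invertible in $R$. Parameters
in a field $\mathfrak k$ are called {\em regular} if $\Lambda\to\mathfrak k$ extends to $R$. For
$Q\ne1$ this means
\be\label{reg}z\notin\{-1,Q,Q^2,\dots,Q^{n-1}\}\ .\ee
The values $-1$ and $Q$ are excluded from the definition of the BMW algebra in \cite{IO}. The other
ones are the poles of the baxterized elements from which the symmetrizer is built there.

The generic symmetrizer $S_l\in A_l$ is the non-zero idempotent with $\s_iS_l=S_l\s_i=qS_l$ for
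all $i<l$. It is fixed by $\mathfrak a$ and $\mathfrak b$, and it is annihilated by every tangle
which factors through fewer than $l$ points. Put $P_l=[l]!\,S_l$, so that $P_0=1_0$ and $P_1=1$.
The formula of Heckenberger and Sch\"uler \cite[Section 3]{HS}, whose $r$ is $\nu^{-1}$ and whose
$a^+_{l,1}$ is $T_{l+1}-\beta_lD_{l+1}$, reads
\be\label{HS}P_{l+1}=(T_{l+1}-\beta_lD_{l+1})P_l
=P_l\odot1-\beta_l\,(1_{l-1}\odot\U)\,\N_lP_l\ .\ee
Hence $P_1,\dots,P_n$ are defined over $R$, and $P_l$ is divisible on either side by $P_{l-1}$ and
by $P_{l-1}\up1$. We can therefore choose $c_l\in\K(l+1,l-1)$ over $R$ such that
\be\label{cl}P_{l-1}\,c_l=\beta_l\,\N_1P_l\up1\ ,\qquad 1\le l<n\ .\ee
The image of $P_l$ in $H_l$ is $\Sigma_l\ne0$. So (\ref{basis}) shows, at all regular parameters:
\be\label{cell}\begin{array}{l}\text{the $t_\pi P_l$ form a basis of $\K(l,p)P_l$, and they are
independent}\\ \text{modulo the tangles which factor through fewer than $l$ points.}\end{array}\ee

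\paragraph{4.} Let $\PP$ be the set of Young diagrams $\la=(a,b)$ with $a\ge b\ge0$ and
$|\la|=a+b\le n$, ordered by inclusion. Let $\PP^*$ consist of those with $|\la|\ne n-1$. We write
$\mu\gtrdot\la$ if $\mu\in\PP$ is $\la$ with one box added. For a diagram denoted by $\la$, always
$$k=a+b\ ,\qquad l=a-b\ ,\qquad m=n-k\ .$$
Define $\phi_\la=P_l\odot\U^{\odot b}\in\K(l,k)$ and
\be\label{eig}\ep_\la=[a]+z[b]\ ,\qquad \eta_\la=[b]\bigl(\delta+Q(1+z^{-1})[a-1]\bigr)\ .\ee
Thus $\eta_\la=0$ for $b=0$, and $\eta_\la=(1+z^{-1})\langle a\rangle[b]$ for $b>0$. Put
$c_{\mu\la}=1_{l+1}$ if $\mu=(a+1,b)$ and $c_{\mu\la}=c_l$ if $\mu=(a,b+1)$. The differences
$\ep_\mu-\ep_\la$ are $Q^a$ and $zQ^b$ respectively, so they never vanish.

\stm{Lemma 1.} Over $R$ one has:

(i) $\phi_\la\in\Sigma_k\,\K(l,k)$;

(ii) $T_k\phi_\la=\ep_\la\phi_\la$, $\ D_k\phi_\la=\eta_\la\phi_\la$ and, for $b>0$,
$\ \N_{k-1}\phi_{a,b}=\eta_{a,b}\,\phi_{a-1,b-1}$;

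(iii) for $k<n$,
$$1\odot\phi_\la=\sum_{\mu\gtrdot\la}\phi_\mu c_{\mu\la}\ ,\qquad
q^k(\phi_\la\odot1)\,\s_l\cdots\s_1=\sum_{\mu\gtrdot\la}(\ep_\mu-\ep_\la)\,\phi_\mu c_{\mu\la}\ .$$

\prf (i) We have $(\Sigma_ix)\odot(\Sigma_jy)=\Sigma_{i+j}(x\otimes y)$ and $\Sigma_2\U=(1+z)\U$.
So it is enough to treat $P_l$. This is done by induction with (\ref{HS}), since $\N_lP_l$ is
divisible from the left by $P_{l-1}$.

(ii) The case $b=0$ is clear. As $\phi_{a+1,b+1}=L_k\phi_{a,b}$, the induction step follows from
(\ref{TL}) and the equalities
$$\ep_{a+1,b+1}=1+z+Q\ep_{a,b}\ ,\qquad
\eta_{a+1,b+1}=\delta+Q(1+z^{-1})\ep_{a,b}+Q^2\eta_{a,b}\ .$$

(iii) For $l=0$ both formulas follow from (\ref{central}). Let $l>0$. By (i) and (\ref{central}),
$\U\odot P_{l-1}=P_{l-1}\odot\U$. Applying $\mathfrak a$ to (\ref{HS}) and using (\ref{cl}), we get
$$1\odot P_l=P_{l+1}+(P_{l-1}\odot\U)\,c_l\ .$$
Next, $\N_i\s_{i-1}=\N_{i-1}\s_i^{-1}$ and (\ref{nat}) give
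$$\N_lP_l\,\s_l\cdots\s_1=\N_l\,\s_l\cdots\s_1P_l\up1
=\nu\,\N_1\s_2^{-1}\cdots\s_l^{-1}P_l\up1=\nu q^{1-l}\,\N_1P_l\up1\ .$$
So, by (\ref{HS}),
$$(P_l\odot1)\,\s_l\cdots\s_1=q^lP_{l+1}+\nu q^{1-l}(P_{l-1}\odot\U)\,c_l\ .$$
It remains to $\odot$-multiply by $\U^{\odot b}$ from the right, to use (\ref{central}) and to note
that $q^{k+l}=Q^a$ and $\nu q^{k+1-l}=zQ^b$.\fin

\section{Filtrations}

In this section we filter modules by the kernels of shuffles. The idea goes back to Specht's
decomposition of the free algebra \cite{Sp}; a related filtration is used in \cite{BCR}. For the
Hecke algebras the filtration gives the Jordan form at once, so we treat them first.

\subsection{Hecke algebras}

Let $d_{n,k}$ be the number of permutations in ${\mathbb S}_n$ with exactly $k$ fixed points. For
generic $q$ it is the multiplicity of the eigenvalue $[k]$ of $T_n$ on $H_n$ \cite{IO}. In
\cite{ABCCL} the characteristic polynomial is given for every complex $q$, and $T_n$ is shown to be
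diagonalizable when $H_n$ is semi-simple. The next statement needs no assumption on $H_n$.

\stm{Theorem 1.} Let $\mathfrak k$ be any field, $q\in\mathfrak k^*$ and $k\ge0$. The right (or
left) multiplication by $T_n$ on $H_n$ has exactly $d_{n,k}$ Jordan blocks with the eigenvalue $[k]$
of size greater than $\lfloor k/e\rfloor$. It has no other eigenvalues.

\prf Put $F_k=\Sha_{k,m}\Sigma_k\up m=T_n\cdots T_{m+1}$, where $m=n-k$, and $F_k=0$ for $k>n$. In
the Hecke algebra $\tau_i\Sigma_k=\Sigma_k\tau_i=Q\Sigma_k$ for $i<k$. Also
$T_{k+1}\tau_k\cdots\tau_1\Sigma_k\up1=\Sigma_{k+1}\tau_k\cdots\tau_1$. Thus (\ref{key}) gives
$(T_n-[k])F_k=Q^kF_{k+1}$, as in \cite{IO}. For the right action, therefore,
$$N_k:=\ker F_k=\ker\prod_{j<k}(T_n-[j])\ ,\qquad N_{n+1}=H_n\ .$$
The value $[k]$ occurs $\lfloor k/e\rfloor$ times among $[0],\dots,[k-1]$. So the number of blocks
in question is $\dim N_{k+1}/N_k$.

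Let $k\le n$. The map $v\mapsto vF_k$ embeds $N_{k+1}/N_k$ in
$G=\{y\in H_n\Sigma_k\up m:yT_m=0\}$. The right $H_m\otimes H_k$-module $H_n$ is free of rank
$\binom nk$, and $\dim H_k\Sigma_k=1$. Hence $G=\{v\Sigma_k\up m:vT_m=0\}$ and
$\dim G=\binom nk\gamma_m$, where $\gamma_m$ is the nullity of $T_m$ on $H_m$. By (\ref{ker2}), the
embedding is onto. Consequently $n!=\sum_k\binom nk\gamma_{n-k}$ for all $n$. This recursion
characterizes the derangement numbers, so $\dim G=d_{n,k}$.

The left and right multiplications are adjoint with respect to the non-degenerate trace form of
$H_n$, and so have the same Jordan form.\fin

\subsection{BMW algebras}

\paragraph{1.} Let the parameters be regular and let $M$ be a finite-dimensional right
$A_n$-module. For $r=n,n-2,\dots$ put $M(r)=M\otimes_{A_n}\K(r,n)$; tangles act between these spaces
from the right. Since $\delta\ne0$, $M(r)$ can be identified with
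$M\kappa_{r+1}\kappa_{r+3}\cdots\kappa_{n-1}$. To $v\in M$ we attach the {\em components}
$$v_\la=v\,(1_m\odot\phi_\la)\ \in\ W_\la:=M(m+l)\,P_l\up m\ ,\qquad\la\in\PP\ .$$
Note that $v_{(0,0)}=v$. For $\mu\gtrdot\la$, the element $C_{\mu\la}=c_{\mu\la}\up{m-1}$ maps
$W_\mu$ to $W_\la$, see (\ref{cl}). Lemma 1, formula (\ref{key2}) and
$(1_m\odot\phi_\la)T_m=1_{m-1}\odot1\odot\phi_\la$ give
\be\label{comp}(vT_n)_\la=\ep_\la v_\la+\sum_{\mu\gtrdot\la}(\ep_\mu-\ep_\la)\,v_\mu C_{\mu\la}\ ,
\qquad v_\la T_m=\sum_{\mu\gtrdot\la}v_\mu C_{\mu\la}\ .\ee
The first formula is triangular, so every eigenvalue of $T_n$ is one of the $\ep_\la$. For a lower
set $I\subset\PP$ and for $\la\in\PP$ let
$$M_I=\{v\in M:\ v_\mu=0\ \text{ for all }\mu\notin I\}\ ,\qquad
G_\la=\{y\in W_\la:\ yT_m=0\}\ ,$$
and $g_\la(M)=\dim G_\la$. The spaces $M_I$ are stable under $T_n$. As $T_1=1$, we have $G_\la=0$
for $\la\notin\PP^*$. Write $M_k$ for $M_I$ with $I=\{\mu:|\mu|\le k\}$; then $M_{-1}=0$ and $M_n=M$.

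\stm{Lemma 2.} Let $e>n$.

(i) The components give an isomorphism $M_k/M_{k-1}\simeq\bigoplus_{|\la|=k}G_\la$. Both $T_n$ and
$D_n$ preserve the spaces $M_k$, and they act on $G_\la$ as $\ep_\la$ and $\eta_\la$.

(ii) The characteristic polynomial of $T_n$ on $M_I$ is $\prod_{\la\in I}(t-\ep_\la)^{g_\la(M)}$.

\prf (i) By (\ref{comp}) we have an embedding, under which $T_n$ acts as stated. Put
$\psi_\la=S_l\otimes\N^{\otimes b}$ and let $\mu=(a',b')$ with $|\mu|=k$. We compute
$\psi_\la\phi_\mu$ by removing the caps one at a time with Lemma 1(ii). If $b'<b$, a cap meets
$P_{a'-b'}$ and the result is $0$. If $b'>b$, the symmetrizer $S_l$ meets a tangle with fewer than
$l$ inputs and the result is $0$. If $\mu=\la$, the result is
$\prod_{i<b}\eta_{a-i,b-i}\cdot P_l$, a non-zero multiple of $S_l$.

Take $y\in G_\la$ and $v=y\psi_\la\up m$. Then $vT_m=0$. For every $v\in M$ with $vT_m=0$,
Lemma 1(i) and (\ref{ker2}) show that
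\be\label{lift}v\in M_k\qquad\text{and}\qquad v_\mu=v\,\phi_\mu\up m\quad\text{for }|\mu|=k\ .\ee
For our $v$, the component $v_\la$ is thus a non-zero multiple of $y$ and the other components of
size $k$ vanish. So the embedding is onto, and $M_k=M_{k-1}+\ker T_m$.

Now $(1+z)D_n=T_nT_{n-1}\kappa_{n-1}$. By (\ref{ker1}), $vD_n=vD_k\up m\in\ker T_m$ for
$v\in\ker T_m$. Hence $D_n$ preserves each $M_k$. For such $v$ and $|\mu|=k$, (\ref{lift}) and
Lemma 1(ii) give $(vD_n)_\mu=\eta_\mu v_\mu$.

(ii) Include $I$ in a maximal chain of lower sets. At the step where $\la$ is added, $v\mapsto v_\la$
embeds the quotient of the two consecutive spaces in $G_\la$, and $T_n$ acts on this quotient as
$\ep_\la$. By (i), $\sum g_\la(M)=\dim M$, so all these embeddings are onto.\fin

\paragraph{2.} The Jordan blocks will be controlled by the following injectivity.

\stm{Lemma 3.} The map $\bigoplus_{\mu\gtrdot\la}W_\mu\to W_\la$,
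$(y_\mu)\mapsto\sum y_\mu C_{\mu\la}$, is injective in each of the cases:

(A) $M=A_n$;

(B) $M$ is arbitrary, $Q\ne1$, $e>n$ and $\nu^2\ne Q^j$ for $0\le j\le n-3$.

\prf We may assume $k<n$. For $l=0$ the map is an inclusion. Let $l>0$ and
$y_++y_-c_l\up{m-1}=0$, where $y_+\in W_{a+1,b}$ and $y_-\in W_{a,b+1}$.

(A) Here $M(r)=\K(r,n)$. After bending the first $m-1$ inputs we have $y_++y_-c_l=0$ with
$y_\pm\in\K(l\pm1,p)P_{l\pm1}$, $p=n+m-1$. The second term factors through $l-1$ points, so $y_+=0$
by (\ref{cell}). Write $y_-=\sum\alpha_\pi t_\pi P_{l-1}$. By (\ref{cl}),
$\sum\alpha_\pi t_\pi\N_1P_l\up1=0$. Bending one more input gives
$\sum\alpha_\pi(1\otimes t_\pi)P_l=0$. The tangles $1\otimes t_\pi$ belong to distinct partial
matchings, so all $\alpha_\pi$ vanish by (\ref{cell}).

(B) Multiplication by $S_{l+1}\up{m-1}$ fixes $y_+$ and kills the second term, so $y_+=0$. Next,
$\N_1S_l\up1\U_1=\theta_lS_{l-1}$ with $\theta_1=\delta$ and, for $l\ge2$,
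$$[l]\,\theta_l=\delta+[l-1](q\nu^{-1}-\beta_{l-1})
=\frac{\langle l\rangle\,(Q^{l-1}-z^2)}{\langle l-1\rangle\,z\,(Q-1)}\ .$$
This is obtained by closing the first strand in the recursion \cite[Section 3.2]{IO}, which, after
applying $\mathfrak a$, reads
$$[l]\,S_l=S_{l-1}\up1\bigl(1+[l-1](\tau_1-\beta_{l-1}\kappa_1)\bigr)S_{l-1}\up1\ .$$
By assumption $\theta_l\ne0$ for $l<n$. Since $y_-c_l\up{m-1}\U_m=\beta_l[l]\theta_l\,y_-$, we get
$y_-=0$.\fin

\section{Spectrum of the BMW 1-shuffle}\label{spec}

Wallach \cite{Wa} found the eigenvalues of the 1-shuffle of the symmetric group, and Diaconis, Fill
and Pitman \cite{DFP} their multiplicities. The Hecke versions are due to Lusztig \cite{Lu} and to
Isaev and Ogievetsky \cite{IO}, who also wrote the Hecke symmetrizer as a polynomial in $T_n$. Later
work treats the eigenspaces as representations \cite{BCR,ABCCL}, the symmetrized shuffles
\cite{ABCCL,BCGS} and the cyclotomic analogues \cite{OP}. For the BMW algebras, \cite{IO} gives the
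spectrum of the multiplicative 1-shuffle only, and we know of no earlier result on the additive one.
We treat the whole pencil $T_n+\alpha D_n$. It contains $T_n$ and, at $\alpha=-\beta_{n-1}$, the
modified shuffle of \cite{HS}.

\paragraph{1.} For $\la\in\PP$ consider the partial matchings $\pi$ of $\{1,\dots,n+m\}$ with $l$
single points. Let $\pi(i)$ be the partner of $i$, and $\pi(i)=\infty$ if $i$ is single. Let $r(\pi)$
be the largest $i$, $0\le i\le m$, for which
\be\label{run}\pi(1)>\pi(2)>\dots>\pi(i)>i\ .\ee
Define $g_\la$ as the number of $\pi$ with even $r(\pi)$. This is an analogue of D\'esarm\'enien's
description of the derangement numbers \cite{De}. We have $g_\la>0$ exactly for $\la\in\PP^*$.
Indeed, $r(\pi)=m$ if $m\le1$, while for $m\ge2$ a matching with the pairs $\{1,4\}$ and $\{2,3\}$
has $r(\pi)=2$.

Let $V={\mathbb C}^N$ with $N\ge2n$, and let $V_\rho$ be the irreducible $O(N)$-module with the Young
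diagram $\rho$. The cell modules $M^\rho$ of $A_n$, $|\rho|=n,n-2,\dots$, are free over $\Lambda$ and
give all generic irreducible modules \cite{GG}. We label them so that $M^\rho$ becomes
${\rm Hom}_{O(N)}(V_\rho,V^{\otimes n})$ at the Brauer point $q=\nu=1$, $\delta=N$. Let $g_\la^\rho$
be the multiplicity of $V_\rho$ in the virtual module
\be\label{virt}\sum_{i=0}^m(-1)^i\ {\textstyle\bigwedge^i}V\otimes V^{\otimes(m-i)}\otimes V_{(l)}\ .\ee

\stm{Theorem 2.} For all values of the parameters and every scalar $\alpha$, one has in $A_n$
\be\label{poly}\prod_{\la\in\PP^*}\bigl(T_n+\alpha D_n-\ep_\la-\alpha\eta_\la\bigr)=0\ .\ee
The left and the right multiplications by $T_n+\alpha D_n$ on $A_n$ have the characteristic polynomial
$$\prod_{\la\in\PP^*}(t-\ep_\la-\alpha\eta_\la)^{g_\la}\ .$$
On $M^\rho$ the exponents are $g_\la^\rho$. In particular, the generic minimal polynomial of $T_n$ is
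$$\prod_{\substack{a\ge b\ge0\\ a+b\le n,\ a+b\ne n-1}}\bigl(t-[a]-q\nu[b]\bigr)\ .$$

\prf Let $M$ be an $A_n$-module which is free of finite rank over $\Lambda$. The space $G_\la$ is the
common kernel in $M$ of $T_m$ and of $1_n-1_m\otimes S_l\otimes(\delta^{-1}\kappa_1)^{\otimes b}$.
These are matrices over $R[1/[n]!]$, so $g_\la(M)$ can only grow under a specialization. But
$\sum_\la g_\la(M)$ is the rank of $M$. Hence $g_\la(M)$ is the same at all regular parameters with
$e>n$. We compute it at the Brauer point, which is regular for every $n$.

Let $\Gamma_m$ be the kernel of $T_m$ on $V^{\otimes m}$. For $M=V^{\otimes n}$ we have
$G_\la=\Gamma_m\otimes V_{(l)}$, and all our maps commute with $O(N)$. Since
$\bigoplus_{|\la|=k}V_{(l)}\simeq{\rm Sym}^kV$, Lemma 2 gives
$$V^{\otimes n}\simeq\bigoplus_k\Gamma_{n-k}\otimes{\rm Sym}^kV$$
for all $n$ (the cases $n=0,1$ are trivial). The series $\sum t^k\,{\rm Sym}^kV$ and
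$\sum(-t)^i\bigwedge^iV$ are inverse to each other. So $G_\la$ equals (\ref{virt}), and
$g_\la(M^\rho)=g_\la^\rho$.

The right regular module is $(V^{\otimes n}\otimes V^{\otimes n})^{O(N)}$. Therefore $g_\la(A_n)$ is
the alternating sum, over $0\le i\le m$, of the dimensions of the ${\mathbb S}_i$-antisymmetric parts
of $(V^{\otimes(n+m)}\otimes V_{(l)})^{O(N)}$. This space has a basis labelled by our matchings $\pi$,
and ${\mathbb S}_i$ permutes the basis. If two of the points $1,\dots,i$ are matched together or are
both single, then a transposition fixes $\pi$ and the orbit carries no antisymmetric vector. Every
other orbit is free, carries one such vector, and contains exactly one $\pi$ satisfying (\ref{run}).
Hence
$$g_\la(A_n)=\sum_\pi\sum_{i=0}^{r(\pi)}(-1)^i=g_\la\ .$$

Over ${\mathbb Q}(q,\nu,\alpha)$, Lemma 2(i) now gives the characteristic polynomials. It also shows
that the product in (\ref{poly}) vanishes, since its factors with $|\la|=k$ map $M_k$ to $M_{k-1}$.
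The generic algebra $A_n$ is semi-simple \cite{We}, so the left and right multiplications have the
same characteristic polynomial. All these identities have coefficients in $\Lambda[\alpha]$ and thus
hold everywhere. The last assertion follows because the generic $\ep_\la$ are distinct and
$g_\la>0$ on $\PP^*$.\fin

For example, for $n=4$, where $\dim A_4=105$:
$$\begin{array}{c|ccccccc}\ep_\la&0&1&[2]&1+z&[4]&[3]+z&[2](1+z)\\ \hline
g_\la&36&35&18&6&1&6&3\end{array}$$

\paragraph{2.} The recursion (\ref{HS}) needs the correction term $D_{l+1}$. Nevertheless, the
unmodified shuffle alone determines the symmetrizer.

\stm{Corollary 1.} Let the parameters be regular and $e>n$. The BMW symmetrizer $S_n$ is a polynomial
in $T_n$ if and only if $\ep_\la\ne[n]$ for all $\la\in\PP^*$ other than $(n,0)$. In this case, and in
particular generically,
$$S_n=\prod_{\la\in\PP^*,\ \la\ne(n,0)}\frac{T_n-[a]-q\nu[b]}{[n]-[a]-q\nu[b]}\ .$$

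\prf As $g_{(n,0)}=1$, the condition says that $[n]$ is a simple eigenvalue on $A_n$. If it holds, the
product is an eigenvector with this eigenvalue by (\ref{poly}), so it is a multiple of $S_n$. The
character $\s_i\mapsto q$, $\kappa_i\mapsto0$ shows that the coefficient is $1$. Conversely, if
$S_n=f(T_n)$ then $f([n])=1$. The multiplicity of $[n]$ is then at most $\dim A_nS_n=1$.\fin

\paragraph{3.} The numbers $\ep_\la$ collide along many curves in the $(q,\nu)$-plane. At regular
parameters, a collision produces a non-trivial Jordan block only if the diagrams are nested. Let
$h(\la)$ be the largest $s$ for which there is a chain
$$\la^1\subsetneq\la^2\subsetneq\dots\subsetneq\la^s=\la\ ,\qquad
\ep_{\la^1}=\ep_{\la^2}=\dots=\ep_{\la^s}\ .$$

\stm{Theorem 3.} Let the parameters be regular, over any field.

(i) Let $e>n$, and let $M$ be as in case (A) or (B) of Lemma 3. The number of Jordan blocks of $T_n$
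on $M$ with the eigenvalue $\ep$ and of size at least $s$ is
$$\sum_{\la:\ \ep_\la=\ep,\ h(\la)=s}g_\la(M)\ .$$
Here $g_\la(A_n)=g_\la$ and $g_\la(M^\rho)=g_\la^\rho$.

(ii) For every $e$, the multiplicity of $\ep$ as a root of the minimal polynomial of $T_n\in A_n$ is
the maximum of $h(\la)$ over $\la=(a,b)\in\PP^*$ with $\ep_\la=\ep$ and $b<e$. It is $0$ if there is
no such $\la$.

\prf A {\em path} $\omega$ is a sequence $(0,0)=\mu^0\lessdot\mu^1\lessdot\dots\lessdot\mu^j$. For a
polynomial $f$, let $f[\omega]$ be the sum of the residues of $f(t)/\prod_{i=0}^j(t-\ep_{\mu^i})$. For
$f=t^r$ this is the complete symmetric polynomial of degree $r-j$ in the $\ep_{\mu^i}$. Iterating the
first formula (\ref{comp}), we find
\be\label{paths}v\,f(T_n)=\sum_\omega f[\omega]\ \prod_{i=1}^j(\ep_{\mu^i}-\ep_{\mu^{i-1}})\
v_{\mu^j}\,C_{\mu^j\mu^{j-1}}\cdots C_{\mu^1\mu^0}\ .\ee
Suppose that the set of paths with $f[\omega]\,v_{\mu^j}\ne0$ is non-empty and that none of them is a
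beginning of another. Then (\ref{paths}) is not zero. Indeed, group the terms by $\mu^1$. If the total
vanished, Lemma 3 would make each group vanish with its factor $C_{\mu^1\mu^0}$ removed. Continuing
with $\mu^2,\mu^3,\dots$, we would arrive at a single term and get $f[\omega]\,v_{\mu^j}=0$.

Fix $\ep$. A {\em hit} of a path is a vertex $\mu^i$ with $\ep_{\mu^i}=\ep$. Let $h_\ep(\la)$ be the
largest number of hits on a path ending at $\la$. This function is monotone on $\PP$, and it equals
$h(\la)$ if $\ep_\la=\ep$.

Let $v\ne0$ lie in the generalized eigenspace $M^{[\ep]}$, and call $\{\la:v_\la\ne0\}$ its support.
If $\la$ is maximal in the support, then $(vf(T_n))_\la=f(\ep_\la)v_\la$ for all $f$, so $\ep_\la=\ep$.
Let $s\ge1$ be the maximum of $h_\ep$ on the support. We claim that
\be\label{order}v(T_n-\ep)^s=0\ ,\qquad v(T_n-\ep)^{s-1}\ne0\ .\ee
Put $p(t)=\prod(t-\ep_\mu)$, the product over all $\mu\in\PP$ with $\ep_\mu\ne\ep$. The operator
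$p(T_n)$ is invertible on $M^{[\ep]}$. For $f=(t-\ep)^sp$ and a path ending in the support, the
fraction defining $f[\omega]$ has no poles. This proves the first claim. For $f=(t-\ep)^{s-1}p$ and
such a path, $f[\omega]\ne0$ exactly when $\omega$ has $s$ hits, the fraction then having one simple
pole. Such paths exist. Each ends at a maximal element of the support, since otherwise it could be
prolonged to a maximal element and would gain a hit. So none of them is a beginning of another, and
the second claim follows.

(i) Let $I_s=\{\la:h_\ep(\la)\le s\}$. By (\ref{order}), $\ker(T_n-\ep)^s=M^{[\ep]}\cap M_{I_s}$. By
Lemma 2(ii), its dimension is the sum of $g_\la(M)$ over $\la$ with $\ep_\la=\ep$ and $h(\la)\le s$.
Subtract the same expression for $s-1$. The values of $g_\la(M)$ were found in the proof of Theorem 2.

(ii) Take $M=A_n$. A maximal element $\la$ of a support satisfies $v_\la T_m=0$ by (\ref{comp}), so
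$m\ne1$. It has $b<e$, because $\U^{\odot e}=0$ by (\ref{cupb}). With (\ref{order}), this gives the
upper bound.

Conversely, let $\la\in\PP^*$ and $b<e$. There is $0\ne y\in A_m$ with $yT_m=0$: this is trivial for
$m=0$ and follows from Theorem 2 for $m\ge2$. Put $v=y\otimes1_l\otimes\kappa_1^{\otimes b}$. The
formulas (\ref{lift}) do not use $e>n$. Together with Lemma 1(ii), they give $v\in M_k$ and
$$v_\la=\prod_{i<b}\eta_{a-i,b-i}\cdot y\otimes P_l\otimes\U^{\otimes b}\ne0\ .$$
The projection of $v$ to $M^{[\ep_\la]}$ is $vf(T_n)$ with $f(\ep_\la)=1$, so it has the same
$\la$-component. By (\ref{order}), it is not killed by $(T_n-\ep_\la)^{h(\la)-1}$.\fin

\paragraph{4.} Semi-simplicity can be decided without regularity, in the whole range of parameters for
which the BMW algebra is defined in \cite{IO}.

\stm{Corollary 2.} Let $q^2\ne1$ and $\nu\ne q,-q^{-1}$. The element $T_n\in A_n$ is semi-simple if and
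only if $z\notin\{Q^2,\dots,Q^{n-1}\}$ and $\ep_\mu\ne\ep_\la$ whenever $\mu\subsetneq\la\in\PP^*$.

\prf If $e\le n$, two of the numbers $[0],\dots,[n-2],[n]$ coincide. Then the condition fails, and the
image of $T_n$ in $H_n$ is not semi-simple by Theorem 1. If $e>n$ and (\ref{reg}) holds, use
Theorem 3(ii). It remains to show that $T_n$ is not semi-simple when $e>n$ and $z=Q^j$, $2\le j<n$.

Choose $r\in\{1,2\}$ so that $k=j+r\le n$ and $k\ne n-1$. Take $0\ne y\in A_{n-k}$ with $yT_{n-k}=0$.
By (\ref{ker1}), $(y\otimes1_k)f(T_n)=y\otimes f(T_k)$ for all $f$. So it suffices to show that $T_k$ is
not semi-simple. Generically, $r$ applications of (\ref{HS}) give, for some $x_i$,
$$P_j\odot\Sigma_r=\sum_{i<r}\phi_{k-i,i}\,x_i+\beta_j\cdots\beta_{j-r+1}\,w\ ,\qquad
w=(S_{j-r}\odot\U^{\odot r})\cdot\N_{j-r+1}\cdots\N_j(P_j\otimes1_r)\ .$$
We have $T_kw=\ep_{j,r}w$ and $\ep_{j,r}-\ep_{k-i,i}=Q^i(1-Q)[r-i]\langle j-i\rangle$. Hence
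$$\prod_{i<r}(T_k-\ep_{k-i,i})\cdot(P_j\odot\Sigma_r)=Q^{r(r-1)/2}\,[r]!\,z^r(1-Q)^r\,w\ .$$
This identity and $T_kw=\ep_{j,r}w$ are defined at our parameters, where $\ep_{j,r}=\ep_{k,0}$. So $w$
lies both in the kernel and in the image of the left multiplication by $T_k-\ep_{k,0}$.

We check that $w\ne0$. Its second factor is $P_j$ with $r$ ends bent, so it is non-zero. By
(\ref{cupb}), $\U^{\odot r}\ne0$. Distinct pairs of a shuffle and a basis tangle of $\K(0,2r)$
contribute distinct basis elements $t_\pi S_{j-r}$ to the first factor, so it is non-zero too. Finally,
the products $t_\pi S_{j-r}\mathfrak b(t_{\pi'})$ are independent by (\ref{basis}).\fin

\paragraph{5. Remarks.} {\bf (a)} The substitution $q\mapsto-q^{-1}$ turns the statements about the
symmetrizers into statements about the anti-symmetrizers. In case (B), left modules are covered by
passing to the duals.

\paragraph{(b)} Our description of the Jordan form on $A_n$ is incomplete in two cases. For regular
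parameters with $e\le n$ we find only the largest block of each eigenvalue. For $z=Q^j$, $2\le j<n$,
$Q\neq1$, we find the characteristic polynomial and Corollary 2, but not the sizes of the blocks.

\section{Powers of multiplicative shuffles}

In \cite{IO} the symmetrizer $S_n$ is identified with the $(n-1)$-st power of the normalized
multiplicative 1-shuffle. In this section we find all multiplicative shuffles with this property, and
their Jordan blocks. We use the Yang--Baxter elements of \cite{LLT}. The splitting of invertible
factors in (\ref{split}) is familiar from the theory of intertwiners of principal series, see \cite{Ro}.

\paragraph{1.} We work in $H_n$, or in $A_n$ with regular parameters, and assume $Q\ne1$ and $e>n$.
The normalized baxterized elements at the points $q^j$, $1\le j<n$, are
$$\check\s_i(j)=\frac{1+[j](\tau_i-\beta_j\kappa_i)}{[j+1]}\ ,$$
with $\kappa_i=0$ in $H_n$. They act as $1$ on $S_n$ and satisfy \cite{IO}
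$$\check\s_i(j)\,\check\s_{i+1}(j+j')\,\check\s_i(j')
=\check\s_{i+1}(j')\,\check\s_i(j+j')\,\check\s_{i+1}(j)\ .$$
Their eigenvalues are
$$1\ ,\qquad-\frac{Q[j-1]}{[j+1]}\qquad\text{and, in }A_n,\qquad
\frac{Q[j-1]}{[j+1]}\cdot\frac{zQ^j-1}{Q^j-z}\ .$$
So the elements $\check\s_i(j)$ with $j\ge2$ are invertible in $H_n$. They are invertible in $A_n$ if
\be\label{inv}zQ^j\ne1\ ,\qquad 2\le j<n\ .\ee
For $k,m\ge1$ with $k+m=n$, the multiplicative shuffle ${}^q\Sha_{k,m}$ of \cite{IO} is a non-zero
multiple of
$$X=\bigl(\check\s_k(1)\cdots\check\s_{n-1}(m)\bigr)
\bigl(\check\s_{k-1}(2)\cdots\check\s_{n-2}(m+1)\bigr)\cdots
\bigl(\check\s_1(k)\cdots\check\s_m(n-1)\bigr)\ .$$

A subset $J\subset\{1,\dots,n-1\}$ divides the strands into blocks, $i$ and $i+1$ being in one block
when $i\in J$. Let $S_J$ be the product of the symmetrizers of the blocks. Let $J_r$ be the set of
residues of $k,2k,\dots,rk$ modulo $n$, with $J_0=\emptyset$.

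\stm{Theorem 4.} (i) If $k$ and $m$ are coprime, then $X^{n-1}=S_n$, and no smaller exponent has this
property. Otherwise no power of $X$ is proportional to $S_n$.

(ii) Let $k$ and $m$ be coprime; for $A_n$ assume (\ref{inv}). In every finite-dimensional module, $X$
has ${\rm rk}\,S_n$ Jordan blocks with the eigenvalue $1$, all of size one. The other blocks are
nilpotent of size less than $n$, and ${\rm rk}\,S_{J_{r-1}}-{\rm rk}\,S_{J_r}$ of them have size at
least $r$, for $1\le r<n$.

\vskip .2cm
In the regular module of $H_n$ one has ${\rm rk}\,S_J=n!/\prod n_i!$, where $n_i$ are the sizes of the
blocks of $J$. For the 1-shuffle, (ii) thus gives $n!\,r/(r+1)!$ nilpotent blocks of size at least $r$.

\paragraph{2.} {\it Proof.} For $w\in{\mathbb S}_n$ define $Y_w$ by $Y_1=1$ and
$$Y_{ws_i}=Y_w\,\check\s_i\bigl(w(i+1)-w(i)\bigr)\qquad\text{if }\ w(i)<w(i+1)\ ,$$
where $s_i=(i,i+1)$. By the Yang--Baxter equation, $Y_w$ does not depend on the reduced word. Let $w_J$
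reverse each block of $J$. The baxterized formula for the symmetrizers \cite[Section 3]{IO} says that
$Y_{w_J}=S_J$. Also $X=Y_c$, where $c(i)\equiv i+k$ modulo $n$.

Given $w$, let $I$ be the set of $i$ such that $i+1$ precedes $i$ in $w(1),\dots,w(n)$. Then $w$ has a
reduced word beginning with one for $w_I$. Along a reduced word each inverted pair of values is
exchanged exactly once. All inverted pairs of consecutive values are already exchanged in $w_I$.
Therefore
\be\label{split}Y_w=S_I\,Z\ ,\qquad Z\ \text{ a product of elements }\check\s_i(j)\text{ with }j\ge2\ .\ee

Let $m\notin J$. Then $c$ is a translation on each block of $J$, so $XS_J=Y_{cw_J}$. The set $I$ for
$cw_J$ is $c(J)\cup\{k\}$. Indeed, $k+1$ precedes $k$. For $i\ne k$, the values $i$ and $i+1$ stand in
$c$ at the places $c^{-1}(i)$ and $c^{-1}(i)+1$, and $w_J$ reverses their order exactly when
$c^{-1}(i)\in J$. Hence, with $Z$ as in (\ref{split}),
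\be\label{rot}XS_J=S_{c(J)\cup\{k\}}\,Z\ ,\qquad m\notin J\ .\ee

Let $k$ and $m$ be coprime. Since $m\equiv(n-1)k$, we have $m\notin J_r$ for $r\le n-2$. By induction,
(\ref{rot}) gives $X^r=S_{J_r}Z_r$ for $r\le n-1$, with $Z_r$ of the same form as $Z$. As
$J_{n-1}=\{1,\dots,n-1\}$, we get $X^{n-1}=S_nZ_{n-1}=S_n$ and $X^n=X^{n-1}$. When $Z_r$ is invertible,
${\rm rk}\,X^r={\rm rk}\,S_{J_r}$, which proves (ii). On $H_n$ this rank exceeds $1$ for $r<n-1$. So the
exponent is minimal in $H_n$, and hence in $A_n$.

Now let $d=\gcd(k,m)>1$. Take the Burau representation $E=\mathfrak k^n$ of $H_n$, in which $S_JE$ is
the common kernel of the linear forms $\xi_i=qx_i-x_{i+1}$, $i\in J$. By (\ref{rot}), $XE=\ker\xi_k$,
and $X\ker\xi_i\subset\ker\xi_{c(i)}$ for $i\ne m,n$. So $\xi_{c(i)}X$ is a multiple of $\xi_i$, and it
is non-zero because $c(i)\ne k$. The $c$-orbit of $1$ consists of numbers congruent to $1$ modulo $d$,
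so it avoids $m$ and $n$. Thus $\xi_1X^r\ne0$ for all $r$, whereas $\xi_1S_n=0$.\fin

\end{document}
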